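\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ex}{\mathrm{ex}}

\begin{document}
\title{A Short Proof of the Supersaturation Theorem for the Bowtie}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h_F(n,q)$ be the least number of copies of $F$ in a graph with $n$ vertices and $\ex(n,F)+q$ edges. For the bowtie $F$ and $q=o(n^2)$, Kang, Makai and Pikhurko proved that every graph attaining this minimum contains the bipartite Tur\'an graph, and they found $h_F(n,q)$ asymptotically. We give a short elementary proof of both results in their full range. It uses neither the Graph Removal Lemma nor the Stability Theorem, and it replaces the analysis of degree sequences by the properties of one convex function.
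\end{abstract}

\maketitle

\section{Introduction}

For a graph $F$, let $\ex(n,F)$ be the largest size of an $n$-vertex graph with no copy of $F$, and write $\#F(G)$ for the number of subgraphs of $G$ isomorphic to $F$. The \emph{supersaturation problem} asks for
$$h_F(n,q)=\min\{\#F(G): |V(G)|=n,\ |E(G)|=\ex(n,F)+q\},\qquad q\ge 0.$$
The classical case is the triangle. By Mantel's theorem, $\ex(n,K_3)=\lfloor n^2/4\rfloor$, the size of the balanced complete bipartite graph $T_2(n)$. Following work of Rademacher and of Erd\H os~\cite{Erdos62}, Lov\'asz and Simonovits~\cite{LS83} solved the problem for all cliques when $q=o(n^2)$. Mubayi~\cite{Mubayi10} and Pikhurko and Yilma~\cite{PY17} went on to treat \emph{colour-critical} graphs, those whose chromatic number drops when a suitable edge is deleted.

The \emph{bowtie} is the union of two triangles with exactly one common vertex, its \emph{centre}. It is neither bipartite nor colour-critical. Kang, Makai and Pikhurko~\cite{KMP} showed that for $q=o(n^2)$ all graphs with the fewest bowties arise by adding edges to $T_2(n)$, and they deduced the asymptotics of the minimum. Since then, Ma and Yuan~\cite{MY} have studied other graphs that are not colour-critical, while spectral versions of the bowtie problem were obtained by Li, Feng and Peng~\cite{LFP} and by Fang, Li and Lin~\cite{FLL}. We are not aware of a second proof of the results of~\cite{KMP}.

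The original proof starts from the Graph Removal Lemma and the Erd\H os--Simonovits Stability Theorem, eliminates exceptional vertices in several rounds, and ends with a long optimisation over degree sequences. The purpose of this paper is to replace each of these stages by a short argument. \textbf{In the rest of the paper, $F$ is the bowtie.} Apart from the value of $\ex(n,F)$, the only graph-theoretic result that we quote without proof is Tur\'an's theorem.

\section{Main results}

It is known that $\ex(n,F)=\lfloor n^2/4\rfloor+1$ for $n\ge5$; see~\cite{EFGG}. We prove the following two theorems.

\begin{theorem}[Kang, Makai and Pikhurko~\cite{KMP}]\label{thm:subgraph}
There is $\delta>0$ with the following property. If $n\ge1/\delta$ and $H$ is an $n$-vertex graph with $\ex(n,F)+q\le(1/4+\delta)n^2$ edges and $\#F(H)=h_F(n,q)$, then $T_2(n)\subseteq H$.
\end{theorem}

\begin{theorem}[Kang, Makai and Pikhurko~\cite{KMP}]\label{thm:asymptotics}
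Given $c>0$, there is $\delta>0$ with the following property. Let $n\ge1/\delta$ and $0\le q\le\delta n^2$. Define integers $d,m,e_1,e_2$ by $2(q+1)=dn+m$, $0\le m<n$,
$$e_1=\left\lfloor\frac{dn}{4}+\frac{\min\{m,n/2\}}{2}\right\rfloor\quad\mbox{and}\quad e_2=q+1-e_1.$$
Then
\begin{equation}\label{eq:main}
h_F(n,q)=(1\pm c)\frac n2\left[\binom{e_1}{2}+\binom{e_2}{2}+m\binom{d+1}{2}\frac n2+(n-m)\binom d2\frac n2+4e_1e_2\right].
\end{equation}
\end{theorem}

Throughout, we write
$$k=q+1\quad\mbox{and}\quad N=n/2.$$
If either theorem failed, there would be a sequence of counterexamples with $n\to\infty$ and $1\le k=o(n^2)$. We therefore work along an arbitrary sequence with these two properties. All asymptotic notation refers to it, and $n$ is always large. After passing to a subsequence, we may assume that \emph{either $k$ is constant or $k\to\infty$}.

\subsection*{Proof outline of Theorems~\ref{thm:subgraph} and~\ref{thm:asymptotics}}

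We keep the plan of~\cite{KMP}: a max-cut of an optimal graph is shown, by local changes, to be first complete and then balanced. The count of bowties over a complete cut, the bound on the number of bowties through an edge, and the ideas of moving about $n/4$ edges or one vertex across the cut also come from~\cite{KMP}. All of these are proved here. The savings come from three places.

First, two known counting facts (Lemma~\ref{lem:triangles}) show at once that only $O(k)$ edges lie inside the parts of a max-cut. This is stronger than the bound $o(n^2)$ given by removal and stability. For constant $k$, it reduces Theorem~\ref{thm:subgraph} to a single count (Lemma~\ref{lem:constant}).

Second, for $k\to\infty$ the same facts show by averaging that deleting a suitable edge destroys $\Omega(kn)$ bowties, and that no edge lies in more than $O(kn)$ (Lemma~\ref{lem:cost}). This controls the degrees of all vertices, with no exceptional set (Lemma~\ref{lem:degrees}). A missing edge of the cut could then be inserted at the cost of $o(kn)$ bowties, so there is none.

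Third, we do not follow individual degrees when balancing the cut. We move a vertex to the smaller part, give that part no new edges, and spread the edges evenly again. By convexity, the number of paths of length two inside the parts does not grow (Lemma~\ref{lem:paths}). No parity cases arise. Theorem~\ref{thm:asymptotics} then follows by minimising a function of one real variable.

\subsection*{Organisation of the paper}
Section~\ref{sec:cbg} shows that the max-cut is complete. Both theorems are derived in Section~\ref{sec:opt}. Three short lemmas used on the way are proved in Section~\ref{sec:proofs}, and we close with some remarks in Section~\ref{sec:conclusion}.

\section{Complete Bipartite Subgraph: proof of Proposition~\ref{prop:cbg}}\label{sec:cbg}

Let $H$ have $n$ vertices, $\lfloor n^2/4\rfloor+k$ edges and $h_F(n,q)$ bowties. Since deleting edges creates no bowties, every $n$-vertex graph with at least $|E(H)|$ edges has at least $\#F(H)$ bowties.

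Fix a max-cut $\{V_1,V_2\}$ of $H$ and put $v_i=|V_i|$. An edge inside a part is \emph{bad}. Let $b_i$ be the number of bad edges in $V_i$, let $b=b_1+b_2$, and let $d_B(v)$ be the number of bad edges at a vertex $v$. Note that every triangle contains a bad edge. If $M$ is the set of non-adjacent pairs with one vertex in each part, then
\begin{equation}\label{eq:b}
b=k+|M|+\left(\lfloor n^2/4\rfloor-v_1v_2\right),
\end{equation}
and all three summands are non-negative.

\begin{proposition}\label{prop:cbg}
We have $M=\emptyset$, $b=O(k)$ and $|v_1-v_2|=O(\sqrt k)$. If $k$ is constant, then $|v_1-v_2|\le1$.
\end{proposition}

We begin with the graphs to which $H$ will be compared. For real $z\ge0$ let
\begin{equation}\label{eq:phi}
\phi(z)=\max_{j\in\{0,1,2,\dots\}}\left(jz-\binom{j+1}{2}\right).
\end{equation}
The maximum is attained at $j=\lfloor z\rfloor$. Thus $\phi(z)=\binom z2$ at the integers, and $\phi$ is linear between consecutive integers. It is convex with right derivative $\lfloor z\rfloor$, it vanishes on $[0,1]$, and
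\begin{equation}\label{eq:phi2}
0\le\phi(z)\le z^2/2,\qquad \phi(z+1)-\phi(z)=z.
\end{equation}
For arbitrary integers $v_1,v_2\ge8$ with sum $n$ and $b_1,b_2\ge0$, put $P_i=v_i\,\phi(2b_i/v_i)$ and
\begin{equation}\label{eq:f}
f(v_1,v_2,b_1,b_2)=2(n-4)b_1b_2+\left[v_2\binom{b_1}{2}+v_1\binom{b_2}{2}\right]+\Big[v_2(v_2-2)P_1+v_1(v_1-2)P_2\Big].
\end{equation}

\begin{lemma}\label{lem:formula}
Every graph obtained from $K_{v_1,v_2}$ by adding $b_i$ edges to the part of size $v_i$, for $i=1,2$, has at least $f(v_1,v_2,b_1,b_2)$ bowties. If $b_i\le v_i^2/10$ for $i=1,2$, then some such graph attains this bound.
\end{lemma}

\begin{proof}
Count the bowties in which each triangle has exactly one added edge. Two added edges in different parts lie in $2(v_1-2)+2(v_2-2)=2(n-4)$ of them. Two added edges in part $i$ lie in $v_{3-i}$ of them if they are disjoint, and in $v_{3-i}+v_{3-i}(v_{3-i}-2)$ if they are adjacent. By the convexity of $\phi$, part $i$ has at least $P_i$ pairs of adjacent edges. This gives the bound. Equality holds if each part spans a triangle-free graph whose degrees differ by at most one, and such graphs exist by Lemma~\ref{lem:trifree}.
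\end{proof}

In particular $\#F(H)\le f(\lceil N\rceil,\lfloor N\rfloor,k,0)$, which gives
\begin{equation}\label{eq:upper}
\#F(H)=O(k^2n),\qquad\mbox{and}\qquad \#F(H)\le\binom k2N\quad\mbox{if }k\le n/4.
\end{equation}

The next lemma takes the place of removal and stability, and both of its parts are known. Part~(i) combines Tur\'an's theorem with a bound of Nagy~\cite{Nagy72}, for which we use Berlekamp's `Oddtown' argument~\cite{Berlekamp69}; see~\cite{Pushnyakov} for estimates of this kind for general families of triples. Part~(ii) is from Conlon, Fox and Sudakov~\cite[Lemma~2.1]{CFS}, who extended an argument of Erd\H os, Faudree, Pach and Spencer~\cite{EFPS}.

\begin{lemma}\label{lem:triangles}
Let $G$ be a graph with $n$ vertices, $e\ge n^2/4$ edges and $t$ triangles. Then
\begin{enumerate}[(i)]
\item $t^2\le n\,(t+2\,\#F(G))$;
\item some cut of $G$ contains all but at most $6t/n$ edges.
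\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume $t>0$, and join two triangles if they share exactly one vertex. This auxiliary graph has $t$ vertices and $\#F(G)$ edges, so by Tur\'an's theorem~\cite{Turan41} it has an independent set of size at least $t^2/(t+2\,\#F(G))$. Any two triangles in this set share $0$ or $2$ vertices. Their incidence vectors are therefore orthonormal in $\mathbb F_2^n$, so there are at most $n$ of them.

(ii) Let $t_v$ be the number of triangles at $v$. The cut between the neighbourhood of $v$ and its complement has $\sum_{u\sim v}\deg(u)-2t_v$ edges. The average of this over $v$ is
\[\frac1n\sum_u\deg(u)^2-\frac{6t}{n}\ge\frac{4e^2}{n^2}-\frac{6t}{n}\ge e-\frac{6t}n.\qedhere\]
\end{proof}

From now on, $t$ is the number of triangles in $H$. By~\eqref{eq:upper} and Lemma~\ref{lem:triangles}(i) we have $t=O(kn)$. Hence Lemma~\ref{lem:triangles}(ii) and~\eqref{eq:b} give
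\begin{equation}\label{eq:stability}
k+|M|\le b\le 6t/n=O(k)\qquad\mbox{and}\qquad |v_1-v_2|=O(\sqrt k)=o(n).
\end{equation}
This already suffices for constant $k$. Related counts appear in~\cite{KMP} and in~\cite[Lemma~3.1]{FLL}.

\begin{lemma}\label{lem:constant}
If $k$ is constant, then $b=k$.
\end{lemma}

\begin{proof}
By~\eqref{eq:stability}, $b$ and $|M|$ are bounded and $v_i=N+O(1)$. Two adjacent bad edges would lie in $\Omega(n^2)$ bowties, contrary to~\eqref{eq:upper}. So the bad edges form a matching, and every bowtie has exactly two of them.

Two bad edges in the same part lie in at least $N-O(1)$ bowties. So do two bad edges $e,e'$ in different parts, unless at least two pairs of $M$ run between them. Indeed, some end of $e$ then forms a triangle with $e'$, and this triangle makes a bowtie with $N-O(1)$ triangles on $e$. Each pair of $M$ runs between at most one pair of bad edges, so at most $|M|/2$ pairs are exceptional. Comparing with~\eqref{eq:upper} for large $n$, we get $\binom b2-|M|/2\le\binom k2$. As $b\ge k\ge1$, it follows that
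$$b-k\le\binom b2-\binom k2\le\frac{|M|}2\le\frac{b-k}2,$$
and so $b=k$.
\end{proof}

In the next two lemmas we assume that $k\to\infty$.

\begin{lemma}\label{lem:cost}
The following hold in $H$, with absolute implied constants.
\begin{enumerate}[(i)]
\item For each $1\le s\le b$, there are $s$ bad edges whose deletion destroys $\Omega(skn)$ bowties.
\item Every edge lies in $O(kn)$ bowties.
\item Given $j$ edges at a vertex $v$, only $O(n+\sqrt{jkn})$ triangles contain at least one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $t\ge kn/6$ by~\eqref{eq:stability}, so $\#F(H)=\Omega(k^2n)$ by Lemma~\ref{lem:triangles}(i). Every bowtie contains a bad edge. Hence deleting a random set of $s$ bad edges destroys on average at least $(s/b)\,\#F(H)=\Omega(skn)$ bowties.

(ii) Consider the pairs consisting of a non-edge of $H$ and a bowtie created by inserting it. Such a pair is determined by a triangle of $H$, a centre in it, and two further vertices, so there are at most $3t\binom n2$ pairs. As $H$ has at least $n^2/5$ non-edges, one of them creates only $O(t)=O(kn)$ bowties. An edge lying in more bowties than this could be exchanged for that non-edge, contrary to the minimality of $H$.

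(iii) Suppose that there are $\tau$ such triangles. Each meets all but at most $2n$ of them in $v$ alone. So they form at least $\tau(\tau-2n)/2$ bowties, and by (ii) this number is $O(jkn)$.
\end{proof}

\begin{lemma}\label{lem:degrees}
Every vertex $v$ has at least $n/10$ neighbours in the other part and satisfies $d_B(v)=O(1+k/n)$.
\end{lemma}

\begin{proof}
Say $v\in V_1$, and suppose that $v$ has fewer than $n/10$ neighbours in $V_2$. Since the cut is maximum, $\deg(v)<n/5$. Thus $s=v_2-\deg(v)$ satisfies $n/4\le s\le|M|\le b$. Delete $s$ bad edges as in Lemma~\ref{lem:cost}(i), destroying $\Omega(kn^2)$ bowties. Then make the usual symmetrisation step: delete all remaining edges at $v$ and join $v$ to all of $V_2$. The resulting graph has at least $|E(H)|$ edges.

Every new bowtie has a triangle through $v$, and there are now at most $b$ such triangles. By Lemma~\ref{lem:cost}(iii), every vertex of the new graph lies in at most $O(n\sqrt k)+b=o(n^2)$ triangles. So only $o(kn^2)$ bowties have been created, which contradicts the minimality of $H$.

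For the second claim, let $j=d_B(v)$. There are at least $jn/10$ pairs of neighbours of $v$ with one vertex in each part. All but at most $|M|$ of them form a triangle with $v$, and each such triangle contains a bad edge at $v$. By Lemma~\ref{lem:cost}(iii) we have $jn=O(k+n+\sqrt{jkn})$, and hence $jn=O(k+n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cbg}]
By~\eqref{eq:b}, \eqref{eq:stability} and Lemma~\ref{lem:constant}, it remains to show that $M=\emptyset$ when $k\to\infty$. Suppose that $uv\in M$. By Lemma~\ref{lem:degrees}, inserting $uv$ creates at most $d_B(u)+d_B(v)=O(1+k/n)$ triangles, and every vertex $w$ lies in at most $n\,d_B(w)+b=O(n+k)$ triangles of $H$. So the insertion creates
$$O\big((n+k)^2/n\big)=O(n+k^2/n)=o(kn)$$
bowties. Deleting a suitable bad edge destroys $\Omega(kn)$ bowties by Lemma~\ref{lem:cost}(i), a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm:subgraph} and~\ref{thm:asymptotics}}\label{sec:opt}

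\subsection{Proof of Theorem~\ref{thm:subgraph}}\label{sec:balance}

By Proposition~\ref{prop:cbg} it suffices to prove that $|v_1-v_2|\le1$, and we may assume that $k\to\infty$. Suppose for a contradiction that
$$r:=v_1-v_2-1\ge1.$$
We know that $r=O(\sqrt k)$, so $r=o(n)$ and $r=o(k)$. Let
$$x=2b_1/v_1\quad\mbox{and}\quad y=2b_2/v_2$$
be the average degrees inside the parts. Both are $o(n)$.

By Lemma~\ref{lem:formula} and the minimality of $H$, the value $f(v_1,v_2,b_1,b_2)$ cannot be lowered by passing to another quadruple of non-negative integers with the same $v_1+v_2$ and the same $v_1v_2+b_1+b_2$, as long as the part sizes remain $(1+o(1))N$. We will contradict this with the quadruple
\begin{equation}\label{eq:move}
(v_1-1,\ v_2+1,\ b_1-r,\ b_2).
\end{equation}
Two lemmas are needed, and their proofs are in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:smalldif}
We have $b_1\ge b_2$ and $x\le y+1+o(r)$.
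\end{lemma}

It follows that $b_1\ge k/2$, $r=o(b_1)$, $x>0$ and $y=O(x)$. Since $(v_1-1)(v_2+1)=v_1v_2+r$, the quadruple~\eqref{eq:move} is admissible. Let $P_1',P_2'$ be the values that $P_1,P_2$ take on it.

\begin{lemma}\label{lem:paths}
We have $P_2'\le P_2$ and $P_1'+P_2'\le P_1+P_2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:subgraph}]
Let $\Delta_1,\Delta_2,\Delta_3$ be the changes in the three terms of~\eqref{eq:f} when we pass to~\eqref{eq:move}. The first is
$$\Delta_1=-2(n-4)rb_2=N^2\big(-2ry+o(rx)\big).$$

By Lemma~\ref{lem:smalldif} we have $0\le2(b_1-b_2)=v_2(x-y)+(r+1)x\le N(1+o(r))$. Also, $\binom{b_1}2-\binom{b_2}2\le b_1(b_1-b_2)$ and $b_1=(1+o(1))xN/2$. Hence
$$\Delta_2=-(v_2+1)\,r\left(b_1-\frac{r+1}2\right)+\binom{b_1}2-\binom{b_2}2\le N^2\left(-\frac{rx}2+\frac x4+o(rx)\right).$$

Finally,
$$\Delta_3=(v_2+1)(v_2-1)(P_1'-P_1)+(v_1-1)(v_1-3)(P_2'-P_2)+(2v_2-1)P_1-(2v_1-3)P_2.$$
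As $(v_1-1)(v_1-3)\ge(v_2+1)(v_2-1)$, the first two summands add up to at most $0$ by Lemma~\ref{lem:paths}. The slope of $\phi$ on $[0,x]$ lies between $0$ and $x$, so Lemma~\ref{lem:smalldif} and~\eqref{eq:phi2} give $\phi(x)\le\phi(y+1)+o(rx)=\phi(y)+y+o(rx)$. Since $P_2=O(ny^2)=o(N^2x)$, we obtain
$$\Delta_3\le2v_1v_2\big(\phi(x)-\phi(y)\big)+3P_2\le N^2\big(2y+o(rx)\big).$$

Using $r\ge1$, we conclude that $\Delta_1+\Delta_2+\Delta_3\le-(1/4-o(1))\,rxN^2<0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asymptotics}}

Theorem~\ref{thm:subgraph} and Lemma~\ref{lem:formula} show that
\begin{equation}\label{eq:exact}
h_F(n,q)=\min_{z\in\{0,1,\dots,k\}}f(\lceil N\rceil,\lfloor N\rfloor,z,k-z).
\end{equation}
We evaluate this minimum by letting $z$ be real.

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
For $k=1$ both sides of~\eqref{eq:main} vanish, so let $k\ge2$. For real $z\in[0,k]$ we now put $x=2z/N$ and $y=2(k-z)/N$, so that $(x+y)/2=d+m/n$. Define
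\begin{align*}
g(z)&=\binom z2+\binom{k-z}2+4z(k-z)+N^2\big(\phi(x)+\phi(y)\big)\\
&=\binom k2+N^2\left(\frac34xy+\phi(x)+\phi(y)\right).
\end{align*}
Note that $g(z)\ge k^2/4$. In~\eqref{eq:exact}, replacing the arguments $2b_i/v_i$ of $\phi$ by $2b_i/N$ moves them by $O(k/n^2)$, in a range where $\phi$ has slope $O(k/n)$. This changes $f$ by $O(k^2)$. All terms of $f$ are non-negative, so
\begin{equation}\label{eq:g}
h_F(n,q)=(1+o(1))\,N\min_{z\in\{0,1,\dots,k\}}g(z).
\end{equation}

Let $z^*$ minimise $g$ on $[0,k]$, and let $x,y$ correspond to $z^*$. By symmetry, we may assume that $x\ge y$. If $x>y+1$, then by~\eqref{eq:phi2} passing to $(x-1,y+1)$ lowers $g$ by $N^2(x-y-1)/4$. So $x\le y+1$. If neither $x$ nor $y$ is an integer, then $z^*$ is an interior point near which $g$ is strictly concave, which is also impossible. Hence one of $x,y$ is an integer, and no integer lies strictly between them. As their mean lies in $[d,d+1)$, we get $d\le y\le x\le d+1$, with $y=d$ or $x=d+1$. In other words,
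$$x=d+\min\{m/N,1\},\qquad\mbox{and so}\qquad \lfloor z^*\rfloor=e_1.$$
Since $\phi$ is linear on $[d,d+1]$,
$$N\big(\phi(x)+\phi(y)\big)=n\,\phi\left(d+\frac mn\right)=m\binom{d+1}2+(n-m)\binom d2.$$
Thus the square bracket in~\eqref{eq:main} equals $g(z^*)+3e_1(k-e_1)-3z^*(k-z^*)$.

If $k\le n/4$, then $z^*=k=e_1$, and both the bracket and $g(e_1)$ equal $g(z^*)$. Otherwise $k\to\infty$, and both differ from $g(z^*)$ by $O(k)=o(g(z^*))$, because $z(k-z)$ and $g(z)$ have slope $O(k)$ in absolute value. In either case~\eqref{eq:main} follows from~\eqref{eq:g}.
\end{proof}

\section{Proof of technical lemmas}\label{sec:proofs}

The graphs required in Lemma~\ref{lem:formula} come from the standard triangle-free circulants with small odd differences.

\begin{lemma}\label{lem:trifree}
For all integers $v\ge8$ and $0\le e\le v^2/10$, there is a triangle-free graph with $v$ vertices and $e$ edges whose degrees differ by at most one.
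\end{lemma}

\begin{proof}
Write $e=sv+\ell$ with $0\le\ell<v$, so that $2s+1<v/3$. On $\mathbb Z_v$, join all pairs with difference $3,5,\dots,2s+1$. This gives a regular graph with $sv$ edges. Add $\ell$ edges of the cycle formed by the pairs with difference $1$: take a matching if $\ell\le v/2$, and all edges of the cycle outside a matching otherwise. The degrees now differ by at most one. A triangle would give three odd integers of absolute value less than $v/3$ whose sum is divisible by $v$. This sum would be both zero and odd.
\end{proof}

We return to the notation of Section~\ref{sec:balance}.

\begin{proof}[Proof of Lemma~\ref{lem:smalldif}]
Write $f=2(n-4)b_1b_2+\psi_1(b_1)+\psi_2(b_2)$, where
$$\psi_i(z)=v_{3-i}\binom z2+v_1v_2(v_{3-i}-2)\,\phi(2z/v_i).$$
Suppose that $b_1<b_2$. Then $b_2\ge2$. Since $v_1>v_2$ and $\phi$ is convex and non-decreasing, we have $\psi_2(b_2)-\psi_2(b_1)>\psi_1(b_2)-\psi_1(b_1)$. So exchanging $b_1$ and $b_2$ lowers $f$, a contradiction.

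For the second claim we may assume that $x>y+1$. Let $p=\lfloor v_2/2\rfloor\le b_1$ and replace $(b_1,b_2)$ by $(b_1-p,b_2+p)$. This lowers $x$ by $2p/v_1\le1$ and raises $y$ by $2p/v_2\le1$. By convexity and~\eqref{eq:phi2}, $P_1$ falls by at least $2p(x-1)$, while $P_2$ grows by at most $2py$. The change in $f$ is non-negative, and dividing it by $p$ gives
\begin{align*}
0\le{}&2(n-4)(b_1-b_2-p)-\left[v_2\left(b_1-\frac{p+1}2\right)-v_1\left(b_2+\frac{p-1}2\right)\right]\\
&-\Big[2v_2(v_2-2)(x-1)-2v_1(v_1-2)y\Big].
\end{align*}
Each of $v_1,v_2,2p$ is $N+O(r)$, and $x>y+1\ge 1$. Evaluating the three terms in turn, we get
$$0\le\left(2-\frac12-2\right)N^2(x-y-1)+O(rxn).$$
Hence $x-y-1=O(rx/n)=o(r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Let
$$i=\left\lfloor\frac{2(b_1-r)}{v_1-1}\right\rfloor\le x+o(1)\qquad\mbox{and}\qquad j=\left\lfloor\frac{2b_2}{v_2+1}\right\rfloor\ge y-1-o(1).$$
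By Lemma~\ref{lem:smalldif} we have $i-j\le2+o(r)<2r+1$, so $i-j\le2r$. The integers $i$ and $j$ attain the maximum in~\eqref{eq:phi} for $P_1'$ and $P_2'$, and they give lower bounds for $P_1$ and $P_2$:
\begin{align*}
P_1'&=2(b_1-r)i-(v_1-1)\binom{i+1}2\le P_1+\binom{i+1}2-2ri,\\
P_2'&=2b_2j-(v_2+1)\binom{j+1}2\le P_2-\binom{j+1}2.
\end{align*}
Both claims follow, because $\binom{i+1}2-\binom{j+1}2\le(i-j)i\le2ri$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The proof is carried by the bound $b=O(k)$, which has the correct order for every $k$ and is available before any local change is made. It rests on Lemma~\ref{lem:triangles}(i), which is specific to the bowtie. To treat another graph in this way, one would need a comparable inequality between the number of its copies and the number of triangles.

We have not computed the constant $\delta$ in Theorem~\ref{thm:subgraph}, although it no longer depends on the Graph Removal Lemma. Some upper bound on $q$ is necessary, as explained in~\cite{KMP}. Our argument does not answer the question raised there of how large $q/n^2$ can be while adding edges to $T_2(n)$ remains asymptotically optimal.

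\end{document}
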